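\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SIP}{\operatorname{SIP}}
\newcommand{\CIP}{\operatorname{CIP}}
\newcommand{\MIP}{\operatorname{MIP}}
\newcommand{\AIP}{\operatorname{AIP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PP}{\mathsf{P}_4}
\newcommand{\CC}{\mathsf{C}_4}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Intersection problems for right-angled Artin groups\\ and three-manifold groups}
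\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{MSC}: \texttt{20F10}, \texttt{20F36}, \texttt{20F67}, \texttt{57K30}.

\begin{abstract}
Delgado and Ventura solved the subgroup and coset intersection problems for $\ZZ^m\times F_n$. We determine exactly how far their theorem extends among right-angled Artin groups and among fundamental groups of compact $3$-manifolds. If such a group is subgroup separable, both problems are solvable, for any finite number of subgroups. If it is not, both are unsolvable already for two subgroups, and finite generation of the intersection cannot be decided even with an oracle for the halting problem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Two finitely generated subgroups of $\ZZ^m\times F_n$ can have an intersection which is not finitely generated. Delgado and Ventura \cite[Section 4]{DV} showed that one can nevertheless recognise when this happens, compute the intersection when it does not, and decide whether two cosets meet. In other words, they solved the subgroup and coset intersection problems, $\SIP$ and $\CIP$. Their groups are right-angled Artin groups and, when $m=1$, also $3$-manifold groups. We find all the members of these two families for which their theorem holds.

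For right-angled Artin groups a good deal is known. Delgado, Ventura and Zakharov \cite{DVZ} solved $\SIP$ for the \emph{Droms groups}, whose defining graphs have no induced path $\PP$ or cycle $\CC$ on four vertices. They asked whether $\SIP$ is solvable for the group $A(\PP)$, and whether it characterises the Droms groups. For Droms groups, $\CIP$ is solvable by \cite{LS}. Intersections of more than two subgroups were treated by Delgado, Roy and Ventura \cite{DRV} in $\ZZ^m\times F_n$. This is a separate difficulty, since the intermediate intersections may be infinitely generated. On the negative side, both problems are unsolvable in $F_2\times F_2$ by Mihailova's theorem \cite{Mih}. Recently Kazachkov \cite{Kaz} proved that membership in double cosets is undecidable in $A(\PP)$, which completes the classification for $\CIP$, and deduced that every incoherent right-angled Artin group has unsolvable membership problem.

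In $3$-manifold groups the membership problem is always solvable, by Friedl and Wilton \cite{FW}. We know of no classification for either intersection problem. It turns out that the two families behave in the same way.

\begin{main}
Let $G$ be a right-angled Artin group or the fundamental group of a compact $3$-manifold.
\begin{itemize}
\item[\emph{(i)}] If $G$ is subgroup separable, then there is an algorithm which, given finitely generated $H_1,\dots,H_k\leqslant G$ and $g_1,\dots,g_k\in G$, decides whether $\bigcap H_ig_i$ is empty, decides whether $\bigcap H_i$ is finitely generated and, if it is, computes generators for it.
\item[\emph{(ii)}] Otherwise $\SIP(G)$ and $\CIP(G)$ are both unsolvable. Moreover, there are fixed finitely generated $H,K\leqslant G$ for which the set of $g\in G$ such that $H\cap g^{-1}Kg$ is finitely generated is $\Sigma_2$-hard.
\end{itemize}
\end{main}

For right-angled Artin groups, (i) extends the theorems of \cite{DV,DVZ,DRV}, and (ii) answers both questions of \cite{DVZ}. For $3$-manifolds, (ii) applies even to two hyperbolic pieces glued along a torus, where no copy of $A(\PP)$ is available. For instance, a knot group has solvable $\SIP$ precisely when the knot is not a satellite.

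Throughout, elements are given as words and subgroups by finite generating sets. Each algorithm is designed for a fixed ambient group, and we make no claims about running times. We write $H^g=g^{-1}Hg$, and $W_0,W_1,\dots$ is a standard enumeration of the recursively enumerable subsets of $\mathbb N$.

Section~\ref{s:prob} states the problems and collects some reductions. Section~\ref{s:rel} contains the main positive tool, an algorithm for intersecting relatively quasiconvex subgroups. Section~\ref{s:prog} contains the main negative tool, a family of graphs of groups with prescribed ranks of intersections. The Main Theorem is proved for right-angled Artin groups in Section~\ref{s:raag}, and for $3$-manifolds in Section~\ref{s:3m}.

\section{The intersection problems}\label{s:prob}

Let $G$ be a finitely generated group. The first two problems below are those of \cite{DV}, and the third contains both.

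\begin{problem}[\textbf{Subgroup Intersection Problem, $\SIP(G)$}]
For finitely generated $H,K\leqslant G$, determine whether $H\cap K$ is finitely generated, and find generators if it is.
\end{problem}

\begin{problem}[\textbf{Coset Intersection Problem, $\CIP(G)$}]
For finitely generated $H,K\leqslant G$ and $g,g'\in G$, find an element of $Hg\cap Kg'$ or report that there is none.
\end{problem}

\begin{problem}[\textbf{Multiple Intersection Problem, $\MIP(G)$}]
Perform both tasks for $\bigcap H_i$ and $\bigcap H_ig_i$, where the finitely generated subgroups $H_1,\dots,H_k$, the elements $g_1,\dots,g_k$ and the number $k$ are the input.
\end{problem}

Our negative results all take the following form.

\begin{defn}
The group $G$ is \emph{wild} if it has finitely generated subgroups $H,K$ and computable sequences of elements $(g_i)$, $(g_i')$ such that, for every $i$,
\begin{itemize}
\item[(W1)] $H\cap K^{g_i}$ is free of rank $\max\{|W_i|-1,0\}$;
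\item[(W2)] $Kg_iH=Kg_i'H$ if and only if $W_i\neq\emptyset$.
\end{itemize}
\end{defn}

A finitely generated group with a wild subgroup is clearly wild.

\begin{obs}\label{o:wild}
Let $G$ be wild. Then $\CIP(G)$ is unsolvable. Finite generation of $H\cap K^g$ is $\Sigma_2$-hard, so $\SIP(G)$ is unsolvable even with an oracle for the halting problem. Triviality of $H\cap K^g$ is undecidable even under the promise that this group is cyclic.
\end{obs}

\begin{proof}
The sets $\{i\mid W_i\neq\emptyset\}$ and $\{i\mid W_i\text{ is finite}\}$ are $\Sigma_1$-complete and $\Sigma_2$-complete, respectively \cite{Soa}. For the last claim, attach to each Turing machine an index of the set which is $\{0,1\}$ if the machine halts and $\{0\}$ if not.
\end{proof}

If the membership problem is solvable, then $\Sigma_2$ is the exact level: $H\cap K$ is finitely generated when there \emph{exists} a finite subset of it whose span contains \emph{every} word lying in both $H$ and $K$.

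We now record three reductions for the positive results.

\begin{lem}\label{l:fi}
Let $G'\leqslant G$ be a subgroup of finite index, with known coset table. An instance of $\MIP(G)$ with subgroups $H_i$ reduces to finitely many instances of $\MIP(G')$ with subgroups $H_i'=H_i\cap G'$.
\end{lem}

\begin{proof}
Schreier's method gives generators for $H_i'$ and a transversal for it in $H_i$. So, for each coset $G't$, we can write $(H_ig_i\cap G't)t^{-1}$ as a coset of $H_i'$ in $G'$ or see that it is empty. This settles the question about cosets. Taking all $g_i=1$, it also gives a finite transversal for $\bigcap H_i'$ in $\bigcap H_i$. Hence one of these groups is finitely generated exactly when the other is, and generators of the smaller yield generators of the larger.
\end{proof}

The next lemma restates the method of abelian completions of \cite{DV,DVZ,DRV}. Let $Z\leqslant G$ be an infinite cyclic central subgroup, and denote images in $G/Z$ by bars. Given $H_1,\dots,H_k\leqslant G$, put $I=\bigcap H_i$ and $J=\bigcap\overline{H_i}$. Let $A$ be the quotient of $Z^k$ by the sum of the diagonal and $\bigoplus(H_i\cap Z)$. If $c_1,\dots,c_k\in G$ have a common image $\bar c$, let $[c_1,\dots,c_k]\in A$ be the class of $(c_1c^{-1},\dots,c_kc^{-1})$. Define $\theta\colon J\to A$ by $\theta(x)=[h_1,\dots,h_k]$, where $h_i\in H_i$ are lifts of $x$.

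\begin{lem}\label{l:central}
The map $\theta$ is a well-defined homomorphism with kernel $\overline I$. The group $I$ is finitely generated if and only if both $J$ and $\ker\theta$ are. If $c_i\in H_ig_i$ have a common image, then $\bigcap H_ig_i\neq\emptyset$ if and only if $[c_1,\dots,c_k]\in\theta(J)$.
\end{lem}

\begin{proof}
Since $Z$ is central, brackets add when tuples are multiplied. A bracket vanishes exactly when its entries can be made equal by multiplying them by elements of the groups $H_i\cap Z$. This gives the first claim. The second follows because $I\cap Z$ and $J/\ker\theta$ are finitely generated. For the third, the tuples in $\prod H_ig_i$ with a common image are the tuples $(h_ic_i)$, where the $h_i\in H_i$ have a common image.
\end{proof}

Suppose that $G$ has solvable word problem and that $\MIP(G/Z)$ is solvable. Then three tasks remain in order to solve $\MIP(G)$, since the required lifts can be found by enumeration. The first is to compute $H_i\cap Z$. This is done by evaluating, on the generators of $H_i$, the relators of a finite presentation of $\overline{H_i}$, provided that we can find one. The second is to compute $\theta(J)$. The third is to deal with $\ker\theta$ when $J$ is finitely generated, and for this we use the following lemma.

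\begin{lem}\label{l:ker}
Let $Q=\ZZ^r\times Q_0$ be finitely generated, where $Q_0$ is trivial, a free product of two nontrivial torsion-free groups, or a closed orientable surface group of genus at least two. Let $\theta$ be a homomorphism from $Q$ to a finitely generated abelian group. Then $\ker\theta$ is finitely generated if and only if $\theta(\ZZ^r)$ has finite index in $\theta(Q)$. In that case generators for it can be computed.
\end{lem}

\begin{proof}
The projection of $\ker\theta$ to $Q_0$ is the kernel $N$ of the surjection $Q_0\to\theta(Q)/\theta(\ZZ^r)$. If $Q_0\neq1$, then $N\geqslant[Q_0,Q_0]\neq1$. A nontrivial normal subgroup of $Q_0$ is finitely generated only if it has finite index; this is classical for surfaces, and is proved in \cite{Bau} for free products. When the index is finite, lift Schreier generators of $N$ to $\ker\theta$, and add generators of $\ker\theta\cap\ZZ^r$.
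\end{proof}

\section{Relatively quasiconvex subgroups}\label{s:rel}

In this section $G$ is finitely generated, is hyperbolic relative to finitely generated subgroups $P_1,\dots,P_r$ (possibly $r=0$), and has solvable membership problem.

Kharlampovich, Miasnikov and Weil \cite{KMW} compute intersections of quasiconvex subgroups of hyperbolic groups. They also treat relatively quasiconvex subgroups whose infinite parabolic subgroups have finite index in the maximal ones. For free products, see \cite{DVZ}. As in those papers, we shall take a product of finite automata. The point here is to find the automata with no assumption on the parabolic subgroups.

Fix a finite symmetric generating set $S$ such that each $S\cap P_j$ generates $P_j$, and let $B_R\subseteq G$ be the ball of radius $R$. The \emph{cusped space} $X$ of Groves and Manning \cite{GM} is obtained from the Cayley graph by attaching, for each $x\in G$ and each $j$, a ray with vertices $x=(x,j,0),(x,j,1),\dots$. We call this ray a \emph{column}, and $n$ the \emph{depth} of $(x,j,n)$. Distinct vertices $(x,j,n)$ and $(x',j,n)$ are joined when $x^{-1}x'$ is a word of length at most $2^n$ in $S\cap P_j$. The $j$-th columns over a coset $xP_j$ span a \emph{horoball}. We use the following facts.
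\begin{itemize}
\item[(X1)] $X$ is locally finite and $\delta$-hyperbolic for some $\delta$ \cite{GM}. Its balls are computable, because the word problem is solvable.
\item[(X2)] A geodesic contained in a horoball lies within distance $6$ of the two columns through its ends \cite[Lemma 3.10]{GM}.
\item[(X3)] $H\leqslant G$ is relatively quasiconvex if and only if there is a finite $F\subseteq G$ such that all depth $0$ vertices of geodesics with ends in $H$ lie in $HF$ \cite{Hru}.
\item[(X4)] A finite intersection of relatively quasiconvex subgroups is relatively quasiconvex \cite[Corollary 9.5]{Hru}. A finitely generated relatively quasiconvex subgroup meets every conjugate of every $P_j$ in a finitely generated group (\cite[Theorem 9.1]{Hru} and \cite[Theorem 1.1]{Osi}).
\end{itemize}
By the local-to-global principle for quasi-geodesics and the Morse lemma \cite[Chapter 3]{CDP}, there is also an absolute integer $\Lambda\geqslant3$ with this property.
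\begin{itemize}
\item[(X5)] In a $1$-hyperbolic geodesic space, suppose that a finite sequence $(y_t)$ satisfies $|t-t'|-1\leqslant d(y_t,y_{t'})\leqslant3|t-t'|$ whenever $|t-t'|\leqslant\Lambda/3$. Then it is at Hausdorff distance at most $\Lambda$ from every geodesic joining its ends.
\end{itemize}

\begin{prop}\label{p:window}
There is a procedure which takes a finitely generated $H\leqslant G$ and an element $g\in G$, and halts if and only if $H$ is relatively quasiconvex. When it halts, it returns
\begin{itemize}
\item[\emph{(i)}] a finite set $F\subseteq G$ such that all depth $0$ vertices of geodesics with ends in $H\cup Hg$ lie in $HF$;
\item[\emph{(ii)}] for all $f,f'\in F$ and all $j$, a description of $P_j\cap f^{-1}Hf'$ as the empty set or as a coset of a finitely generated subgroup of $P_j$.
\end{itemize}
\end{prop}

\begin{proof}
Take $R$ such that $B_R$ contains $g$ and the generators of $H$. Let $Y$ be the union of $HB_R$ and all the columns over it. This set is connected and $H$-invariant, and membership in it is decidable. For an integer $C\geqslant\max\{\delta,6\}$, consider the condition
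\begin{itemize}
\item[$(*)$] every geodesic of length at most $\Lambda C$ with ends in $Y$ lies within distance $C$ of $Y$.
\end{itemize}
It is decidable. Indeed, geodesics starting at depth greater than $\Lambda C$ satisfy it by (X2), and there are only finitely many others up to the action of $H$.

If $H$ is relatively quasiconvex, then $(*)$ holds for every large $R$ and a suitable $C$. To see this, take $B_R$ to contain the set in (X3). By (X2), geodesics with ends in $H$ lie within distance $6$ of $Y$. An arbitrary geodesic with ends in $Y$ is a side of a hexagon whose other sides are two segments of columns of $Y$, two geodesics of length at most $R$, and a geodesic with ends in $H$. So it lies uniformly close to $Y$.

The procedure searches for a pair $(R,C)$ satisfying $(*)$. Suppose that one has been found. Let $D_j$ be the finite, computable set of elements of $P_j$ at distance at most $10\Lambda C$ from $1$ in $X$. On the columns of $Y$, take the equivalence relation generated by relating the $j$-th columns over $x$ and $x'$ whenever $x^{-1}x'\in D_j$. A \emph{chain} is a sequence of vertices of $Y$ in which any two consecutive terms are at distance at most $3C$ and, if they have positive depth and lie in the same horoball, belong to equivalent columns. The last requirement is automatic for terms of depth at most $3\Lambda C$. Any two vertices of $Y$ are joined by a chain.

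Let $(y_t)$ be a shortest chain between two vertices. Take $t<t'\leqslant t+\Lambda/3$, and a geodesic $\gamma$ from $y_t$ to $y_{t'}$, of length $d\leqslant\Lambda C$. Cut $\gamma$ into $\lceil d/C\rceil$ pieces of length at most $C$. We can move each division point by at most $C$ so as to obtain a chain.
\begin{itemize}
\item If $y_t$ has depth at most $\Lambda C$, use $(*)$. The resulting vertices have depth at most $3\Lambda C$.
\item Otherwise $\gamma$ and $y_t,\dots,y_{t'}$ all lie at positive depth in one horoball. So the columns of $y_t$ and $y_{t'}$ are equivalent, and (X2) lets us move the division points into these two columns.
\end{itemize}
By minimality, $t'-t\leqslant d/C+1$. Applying (X5) to the metric divided by $C$, we see that $(y_t)$ is at Hausdorff distance at most $\Lambda C$ from every geodesic joining its ends.

In particular, geodesics with ends in $Y$ stay within $\Lambda C$ of $Y$. Their depth $0$ vertices are therefore within $2\Lambda C+R$ of $H$. This gives the set $F$ in (i), and shows that $H$ is relatively quasiconvex.

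Next, any two columns of $Y$ in the same horoball are equivalent. Indeed, they contain adjacent vertices of depth greater than $\Lambda C+1$, and a shortest chain between these never reaches depth $0$. Now let $f,f'\in B_R$ and $p\in P_j\cap f^{-1}Hf'$. The $j$-th columns over $f$ and $fp$ are equivalent. Hence $p$ is the label of a path from $Hf$ to $Hf'$ in the finite computable graph whose vertices are the cosets $Hx$ with $x\in B_R$, and whose edges are $Hx\to Hxq$ with $q\in D_j$. Conversely, the label of every such path lies in $P_j\cap f^{-1}Hf'$. A maximal tree then gives the description in (ii) for $f,f'\in B_R$. To obtain it for $F$, repeat the search with $R$ so large that $F\subseteq B_R$.
\end{proof}

\begin{thm}\label{t:rel}
Suppose that each $\MIP(P_j)$ is solvable. Then $\MIP(G)$ is solvable on all inputs in which the subgroups $H_i$ are relatively quasiconvex. Moreover, one can compute finitely many elements and finitely many pairs $(t,j)\in G\times\{1,\dots,r\}$ such that $I=\bigcap H_i$ is generated by these elements and the groups $I\cap tP_jt^{-1}$. For each of these pairs one can compute generators of all the groups $H_i^t\cap P_j$.
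\end{thm}

\begin{proof}
The group $G$ acts on the right on $\prod H_i\backslash G$. The stabiliser of $o=(H_i)_i$ is $I$, and $\bigcap H_ig_i$ is the set of elements taking $o$ to $o'=(H_ig_i)_i$. Apply Proposition~\ref{p:window} to each $(H_i,g_i)$, and let $V$ be the finite set of tuples $(H_if_i)_i$ with $f_i\in F_i$. It contains $o$ and $o'$.

For $v=(H_if_i)_i$ and $v'=(H_if_i')_i$ in $V$, we have
\[
\{p\in P_j\mid vp=v'\}=\bigcap\nolimits_i\,(P_j\cap f_i^{-1}H_if_i').
\]
Using $\MIP(P_j)$, choose an element of this set whenever it is nonempty, and draw an edge from $v$ to $v'$ with that label. Also draw an edge labelled $s\in S$ whenever $vs=v'$.

If $ox\in\{o,o'\}$, a geodesic from $1$ to $x$ factors $x$ into elements of $S$ and of the $P_j$, in such a way that every prefix takes $o$ into $V$. Consequently $\bigcap H_ig_i\neq\emptyset$ exactly when $o'$ is in the component of $o$, and then the label of a path from $o$ to $o'$ belongs to this intersection. For each $v$ in that component, choose the label $t_v$ of a path from $o$ to $v$, with $t_o=1$. The same factorisation shows that $I$ is generated by the elements $t_vxt_{v'}^{-1}$, for the edges $v\xrightarrow{x}v'$ of the component, together with the groups
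\[
t_v\operatorname{Stab}_{P_j}(v)\,t_v^{-1}=I\cap t_vP_jt_v^{-1}.
\]
By (X4), $I$ is finitely generated if and only if all these groups are. Finally, $\operatorname{Stab}_{P_j}(v)$ is the intersection of the groups $H_i^{t_v}\cap P_j=H_i^{f_i}\cap P_j$. We have generators for them, so $\MIP(P_j)$ applies.
\end{proof}

A free product is hyperbolic relative to its factors. Its finitely generated subgroups $H$ are all relatively quasiconvex, because the prefixes of the normal forms of elements of $H$ lie in finitely many cosets $Hf$. So Theorem~\ref{t:rel} applies to every input for a free product with solvable membership problem.

\section{Progression graphs}\label{s:prog}

The simulation of machines by maps between arithmetic progressions goes back to Conway \cite{Con}. Kazachkov \cite{Kaz} used the resulting graphs on $\ZZ$, and expressed their connectivity through double cosets in $A(\PP)$. This section builds on his idea and adds three things. We control the fundamental groups of the components, we make all ratios of slopes close to $1$, and we allow general vertex groups. The last two are what hyperbolic manifolds require.

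Edges of graphs are oriented and come in pairs $e,\bar e$. The origin of $e$ is $o(e)$.

\begin{defn}
A \emph{progression graph} is a finite connected graph $\Delta$ in which each edge $e$ has an integer \emph{slope} $s_e\geqslant1$ and an integer \emph{offset} $r_e$, thought of as sitting at $o(e)$. Its \emph{unfolding} $\widetilde\Delta$ has vertices $(v,x)$ and edges $(e,n)$, for $x,n\in\ZZ$. The edge $(e,n)$ has origin $(o(e),s_en+r_e)$ and inverse $(\bar e,n)$.

We call $\Delta$ \emph{universal} if there are vertices $v,w$ and computable sequences of integers $(x_i)$, $(y_i)$ such that the component of $(v,x_i)$ in $\widetilde\Delta$ has first Betti number $\max\{|W_i|-1,0\}$, and contains $(w,y_i)$ if and only if $W_i\neq\emptyset$.
\end{defn}

Note that the projection $\widetilde\Delta\to\Delta$ is locally injective.

\begin{lem}\label{l:univ}
There is a universal progression graph.
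\end{lem}

\begin{proof}
Take a register machine \cite{Min} which, started in state $q_0$ with registers $(i,n,0,\dots,0)$, reaches its halting state $w$ if and only if $n\in W_i$. Each other state $q$ has a single instruction. It is either ``increase register $j$ and go to $q'$'', or ``if register $j$ is positive, decrease it and go to $q'$; otherwise go to $q''$''. Assign distinct primes $p_1,\dots,p_k>11$ to the registers, and put $m=2\cdot3\cdot5\cdot7\cdot11\,p_1\cdots p_k$.

The vertices of $\Delta$ are the states and two new vertices $v,u$. The edges are given by the following rules, where $p$ denotes the least prime in $\{7,11,p_1,\dots,p_k\}$ dividing $x$.
\begin{center}
\begin{tabular}{llll}
from & condition on $x$ & multiplier & to\\ \hline
$v$ & none & $3$ & $v$\\
$v$ & $x$ is coprime to $m/6$ & $1$ & $u$\\
$u$ & $2\mid x$ & $5p_1/2$ & $u$\\
$u$ & $2\nmid x$ and $3\mid x$ & $7p_2/3$ & $u$\\
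$u$ & $x$ is coprime to $6$ & $1$ & $q_0$\\
$q$ (increase) & none & $11p_j$ & $q'$\\
$q$ (decrease) & $p_j\mid x$ & $11/p_j$ & $q'$\\
$q$ (decrease) & $p_j\nmid x$ & $11$ & $q''$\\
$w$ & $p$ exists & $1/p$ & $w$
\end{tabular}
\end{center}
For a rule with multiplier $\lambda$, and each class $r+m\ZZ$ satisfying its condition, take an edge $e$ with $(s_e,r_e)=(m,r)$ and $(s_{\bar e},r_{\bar e})=(\lambda m,\lambda r)$. Thus, in $\widetilde\Delta$, the rule contributes exactly one arrow from $x$ to $\lambda x$ for each $x$ satisfying the condition. Discard any states not connected to $v$.

Let $\nu_p$ denote the $p$-adic valuation. Let $Y$ be the subgraph of $\widetilde\Delta$ spanned by the vertices with $x>0$ which do not lie over $v$. At most one arrow leaves each vertex of $Y$. There is no directed cycle in $Y$: over $u$ the sum $\nu_2+\nu_3$ drops, over the non-halting states $\nu_{11}$ grows, over $w$ the number $x$ drops, and these three stages occur in this order. So $Y$ is a forest, and two vertices lie in the same tree exactly when their forward orbits meet.

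Throughout the component of $(v,2^i)$, the number $x$ is positive, its prime factors divide $m$, and $\nu_2(x)+\nu_5(x)=i$. Among such numbers, the second rule applies only to $2^i3^n$. So this component consists of the ray with vertices $(v,2^i3^n)$, $n\geqslant0$, the edges from these to the vertices $a_n=(u,2^i3^n)$, and the trees of $Y$ containing the $a_n$.

The orbit of $a_n$ reaches $(q_0,5^i7^np_1^ip_2^n)$ and then follows the computation on input $(i,n)$. If $n\in W_i$, it ends at $(w,5^i)$. If not, it is infinite and $\nu_7=n$ from that point on. Hence the $a_n$ with $n\in W_i$ lie in the tree of $(w,5^i)$, and each of the others lies in a different tree of its own. The lemma follows, with $x_i=2^i$ and $y_i=5^i$.
\end{proof}

A vertex of a progression graph is a \emph{junction} if it has valence at most $3$ and all its slopes are $1$. It is a \emph{gear of size $m$} if it has valence $2$ and its slopes are $m$ and $m+1$.

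\begin{lem}\label{l:gears}
For every $N\geqslant1$ there is a universal progression graph whose vertices are junctions or gears of size at least $N$. Its edges can be given two colours so that the two edges at each gear have different colours.
\end{lem}

\begin{proof}
Start with a universal $\Delta$. For each pair $e,\bar e$, choose integers $m_0,\dots,m_l\geqslant N$, with $l\geqslant1$, such that $m_0=Ns_e$, $m_l=Ns_{\bar e}$ and $|m_t-m_{t-1}|=1$ for all $t$. Replace $e$ by a path $f_0,\dots,f_l$, coloured alternately. At its two ends put slope $1$, with offsets $Nr_e$ and $Nr_{\bar e}$. At the vertex between $f_{t-1}$ and $f_t$, put slope $m_t$ on $f_{t-1}$, slope $m_{t-1}$ on $f_t$, and offsets $0$.

Consecutive integers are coprime. So $(f_{t-1},a)$ and $(f_t,b)$ meet over that vertex exactly when $a=m_{t-1}n$ and $b=m_tn$ for some $n\in\ZZ$. For each $n$, the edges $(f_t,m_tn)$ therefore form a path from $(o(e),N(s_en+r_e))$ to $(o(\bar e),N(s_{\bar e}n+r_{\bar e}))$. Every other edge over an $f_t$ has an end of valence one. Hence the new component of $(v,Nx)$ is the old component of $(v,x)$, subdivided and with pendant edges added. The new graph is universal, with sequences $(Nx_i)$ and $(Ny_i)$.

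All slopes at the old vertices are now $1$. Replace each old vertex by a tree with slopes $1$ and offsets $0$, and distribute the incident edges so that valences are at most $3$. In the unfolding this only replaces vertices by finite trees.
\end{proof}

Consider now a graph of groups on $\Delta$, with vertex groups $G_v$, edge groups $G_e=G_{\bar e}$ and injections $\iota_e\colon G_e\to G_{o(e)}$. We say that it \emph{realises} $\Delta$ if there are epimorphisms $\psi_e=\psi_{\bar e}\colon G_e\to\ZZ$ and homomorphisms $\psi_v\colon G_v\to\QQ$ such that each $\psi_v$ has finitely generated kernel, has image containing $\ZZ$, and
\[
\psi_{o(e)}\circ\iota_e=s_e\psi_e\qquad\text{for every edge }e.
\]

\begin{prop}\label{p:real}
If a graph of finitely generated groups realises a universal progression graph, then its fundamental group is wild. One can take $H$ to be free, and $K$ to be the fundamental group of the graph of groups formed by the kernels of the maps $\psi$.
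\end{prop}

\begin{proof}
We work in the path group, which is generated by the $G_v$ and the edges, with relations $\bar e=e^{-1}$ and $\iota_e(a)e=e\,\iota_{\bar e}(a)$. By the normal form theorem \cite{Bas}, two reduced words are equal exactly when they follow the same path and differ by moving elements of edge groups across edges.

Let $K_{v,w}$ be the set of elements $k_0e_1k_1\cdots e_nk_n$, where $e_1\cdots e_n$ is a path from $v$ to $w$ and each $k_t$ lies in the kernel of the corresponding $\psi$. Since $\iota_e^{-1}(\ker\psi_{o(e)})=\ker\psi_e$, each such element has a reduced expression of the same kind. The group $K=K_{v,v}$ is the fundamental group of the graph of kernels, and is finitely generated.

For each vertex $u$ choose $z_u\in G_u$ with $\psi_u(z_u)=1$. Put
\[
\hat e=z_{o(e)}^{-r_e}\;e\;z_{o(\bar e)}^{r_{\bar e}},
\]
and extend this notation multiplicatively to paths. The map $\gamma\mapsto\hat\gamma$ embeds $\pi_1(\Delta,v)$; let $H$ be its image.

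We claim that, for a reduced path $\gamma=e_1\cdots e_n$ from $v$ to $w$,
\[
z_v^{x}\,\hat\gamma\,z_w^{-y}\in K_{v,w}\iff\gamma\text{ lifts to a path in $\widetilde\Delta$ from $(v,x)$ to $(w,y)$}.
\]
This is clear for $n=0$. Otherwise the element on the left is a reduced word $c_0e_1c_1\cdots e_nc_n$, in which $c_0$, $c_t$ (for $0<t<n$) and $c_n$ have $\psi$-values $x-r_{e_1}$, $r_{\bar e_t}-r_{e_{t+1}}$ and $r_{\bar e_n}-y$. It lies in $K_{v,w}$ exactly when there are $a_t\in G_{e_t}$ for which all of
\[
c_0\,\iota_{e_1}(a_1)^{-1},\qquad\iota_{\bar e_t}(a_t)\,c_t\,\iota_{e_{t+1}}(a_{t+1})^{-1},\qquad\iota_{\bar e_n}(a_n)\,c_n
\]
lie in the kernels. In terms of the integers $b_t=\psi_{e_t}(a_t)$, which are arbitrary, this reads
\[
x=s_{e_1}b_1+r_{e_1},\qquad s_{\bar e_t}b_t+r_{\bar e_t}=s_{e_{t+1}}b_{t+1}+r_{e_{t+1}},\qquad s_{\bar e_n}b_n+r_{\bar e_n}=y.
\]
These equations say that the edges $(e_t,b_t)$ form the required lift, and the claim is proved.

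Put $g_i=z_v^{x_i}$. By the claim and local injectivity, $H\cap K^{g_i}\cong\pi_1(\widetilde\Delta,(v,x_i))$. This is (W1). Now fix a path $\eta$ from $v$ to $w$, so that $K_{v,w}=K\eta$. By the claim, $(v,x_i)$ is connected to $(w,y_i)$ exactly when $g_iH\hat\eta z_w^{-y_i}$ meets $K\eta$. This is (W2), with $g_i'=\eta z_w^{y_i}\hat\eta^{-1}$.
\end{proof}

\begin{exm}
Take all vertex and edge groups to be $\ZZ$, with $\iota_e$ the multiplication by $s_e$. This shows that there is a wild generalised Baumslag--Solitar group.
\end{exm}

\section{Right-angled Artin groups}\label{s:raag}

The right-angled Artin group $A(\Gamma)$ of a finite graph $\Gamma$ is subgroup separable if and only if it is a Droms group \cite{MR}. The Droms groups are those obtained from the trivial group by taking free products and direct products with $\ZZ$. Their finitely generated subgroups are again Droms groups \cite{Dro}, and so have the form $\ZZ^r\times Q_0$ of Lemma~\ref{l:ker}. In a Droms group the membership problem is solvable, and one can compute a right-angled Artin presentation of any finitely generated subgroup; see \cite{KWM} and \cite[Section 2]{DVZ}.

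To apply Lemma~\ref{l:central} we need $\theta(J)$ even when $J$ is infinitely generated. For this reason we carry an additional problem through the induction.

\begin{problem}[\textbf{Abelian Image Problem, $\AIP(G)$}]
Given finitely generated $H_1,\dots,H_k\leqslant G$ and homomorphisms $\phi_i$ from $H_i$ to a finitely generated abelian group $A$, compute generators for the image of $\bigcap H_i$ under $\phi_1+\dots+\phi_k$.
\end{problem}

\begin{thm}\label{t:droms}
For every Droms group $G$, both $\MIP(G)$ and $\AIP(G)$ are solvable.
\end{thm}

\begin{proof}
We use induction, the trivial group being clear.

Let $G=P_1*P_2$. Theorem~\ref{t:rel} solves $\MIP(G)$. It also gives generators of $I=\bigcap H_i$ relative to finitely many groups $I\cap tP_jt^{-1}$. The image of such a group is computed by $\AIP(P_j)$, applied to the subgroups $H_i^t\cap P_j$ and the maps $p\mapsto\phi_i(tpt^{-1})$. This solves $\AIP(G)$.

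Let $G=Z\times G_0$ with $Z=\ZZ$. We carry out the three tasks listed after Lemma~\ref{l:central}. The groups $H_i\cap Z$ are obtained from presentations of the $\overline{H_i}$. The map $\theta$ is the sum of the homomorphisms $\overline{H_i}\to Z/(H_i\cap Z)\to A$ given by the $Z$-coordinate of a lift, so $\AIP(G_0)$ computes $\theta(J)$. If $J$ is finitely generated, compute its decomposition $\ZZ^r\times Q_0$ and apply Lemma~\ref{l:ker}. This solves $\MIP(G)$.

It remains to solve $\AIP(G)$. Define $\sigma_i\colon H_i\to Z\oplus A$ by $\sigma_i(z,x)=(z,\phi_i(z,x))$. It induces a map $\overline{H_i}\to(Z\oplus A)/\sigma_i(H_i\cap Z)$. By $\AIP(G_0)$ we can compute the image of $J$ in the direct sum of these $k$ quotients. The full preimage of this image in $(Z\oplus A)^k$ is
\[
\{(\sigma_1(h_1),\dots,\sigma_k(h_k))\mid h_i\in H_i,\ \overline{h_1}=\dots=\overline{h_k}\}.
\]
Intersect it with the subgroup where all the $Z$-coordinates agree, and add up the $A$-coordinates. The result is the required image.
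\end{proof}

We turn to the two forbidden graphs. Write
\[
A(\PP)=\gen{a,b,c,d\mid[a,b],[b,c],[c,d]}=\bigl(\gen b\times F(a,c)\bigr)*_{T}\bigl(\gen c\times F(b,d)\bigr),
\]
where $T=\gen{b,c}\cong\ZZ^2$. The cyclic kernels in the next proof play the role of the cylinders in \cite{Kaz}.

\begin{prop}\label{p:p4}
The groups $A(\PP)$ and $A(\CC)=F_2\times F_2$ are wild.
\end{prop}

\begin{proof}
Take $\Delta$ as in Lemma~\ref{l:gears}, and call the colours $b$ and $c$. Let every vertex group be $T$. Let each edge group be $\gen b$ or $\gen c$ according to the colour, with $\psi_e$ sending this generator to $1$. At a junction put $\psi_v(b)=\psi_v(c)=1$. At a gear let $\psi_v(b)$ and $\psi_v(c)$ be the slopes of the edges of those colours. This realises $\Delta$, so the fundamental group $G$ is wild. Here $K$ is free as well as $H$, since the vertex kernels are infinite cyclic and the edge kernels are trivial.

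Let $E$ be the multiple HNN extension of $T$ with one stable letter $t_e=t_{\bar e}^{-1}$, centralising $G_e$, for each pair of edges. The obvious map $G\to E$ sends reduced words to reduced words, so it is injective. We have $E=(\gen b\times F')*_T(\gen c\times F'')$, where $F'$ is free on $c$ and the stable letters of colour $b$, and $F''$ is free on $b$ and those of colour $c$. Send the stable letters of colour $b$ to distinct elements $a^jca^{-j}$, and those of colour $c$ to distinct elements $d^jbd^{-j}$, with $j\geqslant1$. This embeds the two factors of $E$ in those of $A(\PP)$, and is the identity on $T$. Hence $E$ embeds in $A(\PP)$, which is therefore wild.

For the second group we use Mihailova's construction. Let $\pi\colon F_4\to A(\PP)$ be onto. The subgroup $M=\{(x,y)\mid\pi(x)=\pi(y)\}$ of $F_4\times F_4$ is finitely generated \cite{Mih}. Lift the free groups $H$ and $K$ isomorphically to $H',K'\leqslant F_4$. The map $M(x,y)\mapsto\pi(x)^{-1}\pi(y)$ identifies $M\backslash(F_4\times F_4)$ with $A(\PP)$, and $K'\times H'$ acts there by $g\mapsto k^{-1}gh$. The orbit of $g$ is $KgH$, and its stabiliser is isomorphic to $H\cap K^g$. So (W1) and (W2) hold for the subgroups $K'\times H'$ and $M$ and the elements $(1,\tilde g_i)$ and $(1,\tilde g_i')$, where tildes denote lifts. Finally, $F_4\times F_4$ embeds in $F_2\times F_2$.
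\end{proof}

An induced subgraph of $\Gamma$ defines a subgroup of $A(\Gamma)$. We thus obtain the Main Theorem for the first family.

\begin{cor}
If $\Gamma$ has no induced $\PP$ or $\CC$, then $\MIP(A(\Gamma))$ is solvable. Otherwise $A(\Gamma)$ is wild. In particular, $\SIP(A(\Gamma))$ is solvable if and only if $A(\Gamma)$ is a Droms group. \qed
\end{cor}

\section{Three-manifold groups}\label{s:3m}

Our reference for standard facts on $3$-manifolds is \cite{AFW}. A compact orientable manifold with empty or toroidal boundary is \emph{geometric} if it is Seifert fibred, a Sol-manifold, or has hyperbolic interior of finite volume. Recall that every compact $3$-manifold group has solvable membership problem \cite{FW}.

Let $B$ be the group of an orientable hyperbolic $3$-manifold of finite volume. A nonzero homomorphism from a finite index subgroup of $B$ to $\QQ$ is \emph{fibred} if its kernel is finitely generated. By Stallings' fibration theorem, this kernel is then a non-abelian free or closed surface group. A subgroup $H\leqslant B$ is a \emph{virtual fibre} if $H\cap B'=\ker\psi$ for some fibred $\psi\colon B'\to\QQ$. We need two deep facts, which rest on the work of Agol and Wise \cite{Ag13,Wis}.
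\begin{itemize}
\item[(H1)] Every finitely generated subgroup of $B$ is a virtual fibre or is geometrically finite, by the tameness and covering theorems. The geometrically finite subgroups are those which are relatively quasiconvex with respect to the cusp groups \cite{Hru}. Each of them is a retract of a finite index subgroup of $B$ \cite{CDW}.
\item[(H2)] The fibred classes form an open subset of $\Hom(B,\QQ)$ (Thurston). Every nonzero class in $\Hom(B,\QQ)$ becomes a limit of fibred classes on some finite index subgroup \cite[Theorem 5.1]{Ag08}.
\end{itemize}
A retraction as in (H1) can be found by enumeration, as in \cite{FW}.

\begin{prop}\label{p:geom}
If $G$ is the group of a geometric manifold, then $\MIP(G)$ is solvable.
\end{prop}

\begin{proof}
\emph{Case 1: $G$ is virtually polycyclic.} Every subgroup is finitely generated, and the intersection of two subgroups is computable \cite{BCRS}. Products of two subgroups are separable \cite{LW}, so $\CIP(G)$ is solvable. Now iterate.

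\smallskip
\emph{Case 2: the remaining Seifert manifolds.} By Lemma~\ref{l:fi} we may assume that $G$ has an infinite cyclic central subgroup $Z$ such that $G/Z$ is free or a closed orientable hyperbolic surface group. Finitely generated subgroups of $G/Z$ are quasiconvex. So Theorem~\ref{t:rel} solves $\MIP(G/Z)$, and the group $J$ of Lemma~\ref{l:central} is always finitely generated. These subgroups are also retracts of finite index subgroups \cite{Sco}, and a retraction yields a presentation. Thus we can compute $H_i\cap Z$ and $\theta(J)$. If $J$ is abelian, $\ker\theta$ is found by linear algebra. If not, Lemma~\ref{l:ker} applies with $r=0$.

\smallskip
\emph{Case 3: the manifold is hyperbolic.} For each $H_i$, run the procedure of Proposition~\ref{p:window}. In parallel, search for a finite index subgroup $G'$, a homomorphism $\psi_i\colon G'\to\ZZ$ and an element $t$ with $\psi_i(t)=1$, such that $H_i\cap G'$ is killed by $\psi_i$, is normalised by $t$, and generates $G'$ together with $t$. These conditions can be checked, and they say that $H_i\cap G'=\ker\psi_i$. By (H1), one of the two searches stops.

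If all the $H_i$ are geometrically finite, apply Theorem~\ref{t:rel}. Otherwise, by Lemma~\ref{l:fi}, we may assume that all the data lie in one finite index subgroup $G'$, that $H_i=\ker\psi_i$ for $1\leqslant i\leqslant l$, and that the other $H_i$ are geometrically finite. Let $Q$ be the intersection of the latter, or $G'$ if there are none. It is geometrically finite, and Theorem~\ref{t:rel} computes it, as well as the intersection of the corresponding cosets. Put $\psi=(\psi_1,\dots,\psi_l)$. Whether a coset of $Q$ meets $\bigcap_{i\leqslant l}H_ig_i$ is a linear question about $\psi(Q)$.

It remains to treat $I=\ker(\psi|_Q)$. This is immediate if $\psi(Q)=0$ or $Q$ is abelian, so assume neither. Find a retraction of a finite index subgroup $G''$ onto $Q$. As $G$ is torsion-free, $Q$ has finite index exactly when $Q=G''$, which we can check.

If $Q$ has finite index, then $H_1\cap Q$ has finite index in $H_1$, and so is a computable non-abelian free or surface group. Apply Lemma~\ref{l:ker} to the restriction of $\psi$ to it.

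If $Q$ has infinite index, then $I$ is not finitely generated. Otherwise $Q$ would map onto $\ZZ$ with finitely generated kernel, and a compact core of $\mathbb H^3/Q$ would fibre over the circle, by Stallings' theorem. Its boundary would consist of tori. As $Q$ is not abelian, $\mathbb H^3/Q$ would then have finite volume, a contradiction.
\end{proof}

For non-geometric manifolds we shall realise the graphs of Lemma~\ref{l:gears} with finite covers of the pieces as vertex spaces. The device of perturbing a fibred class by means of a virtual retraction comes from Sun's proof that these groups are not subgroup separable \cite{Sun19}. For $T\cong\ZZ^2$, write $T_n=\{a^n\mid a\in T\}$.

\begin{lem}\label{l:piece}
Let $B$ be the group of a cusped hyperbolic manifold, or of $S^1\times\Sigma$ with $\chi(\Sigma)<0$, and let $T\leqslant B$ be the group of a boundary torus. Let $j$ range over $\{0,1,2\}$ in the first case and over $\{0,1\}$ in the second. There is a dense open set $U\subseteq\Hom(T,\QQ)$ with the following property. For each $\ell\in U$ and all sufficiently divisible $n$, there are a finitely generated subgroup $B_n\leqslant B$, elements $g_j\in B$ and a homomorphism $\phi\colon B_n\to\QQ$ with finitely generated kernel, such that:
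\begin{itemize}
\item[\emph{(i)}] $B_n\cap g_jTg_j^{-1}=g_jT_ng_j^{-1}$, and the double cosets $B_ng_jT$ are distinct;
\item[\emph{(ii)}] $\phi(g_jag_j^{-1})=\ell(a)$ for all $j$ and all $a\in T_n$.
\end{itemize}
In the hyperbolic case there is also $\eta\colon B_n\to\QQ$ such that:
\begin{itemize}
\item[\emph{(iii)}] $\eta(g_0ag_0^{-1})=0$ and $\eta(g_1ag_1^{-1})=\ell(a)$ for $a\in T_n$, and $m\phi+\eta$ has finitely generated kernel for all large $m$.
\end{itemize}
\end{lem}

\begin{proof}
In the product case, $B=\gen f\times F$ and $T=\gen{f,y}$, with $F$ free and $y\in F$. Let $U=\{\ell\mid\ell(f)\neq0\}$. Take $g_0=1$, and $g_1\in F$ not commuting with $y$. Put
\[
B_n=\gen{f^n}\times\gen{y^n,\,g_1y^ng_1^{-1}}\cong\ZZ\times F_2 .
\]
The centraliser of $g_jy^ng_j^{-1}$ in $B_n$ is $g_jT_ng_j^{-1}$, and these two centralisers are not conjugate in $B_n$. This gives (i). Condition (ii) defines $\phi$. Since $\phi(f^n)\neq0$, its kernel projects isomorphically onto a finite index subgroup of $F_2$.

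In the hyperbolic case, let $U$ be the set of all $\ell$ which agree on $T\cap B'$ with a fibred class $\phi$ of some finite index subgroup $B'$. Given such $\ell$ and $\phi$, we may shrink $B'$, by (H1), so that there is a retraction $\rho\colon B'\to T\cap B'$. By (H2), $\phi+\epsilon\circ\rho$ is fibred for all small $\epsilon\in\Hom(T,\QQ)$. So $U$ is open. Given any $\ell\neq0$, extend it by a retraction to a finite index subgroup. By (H2), this extension becomes a limit of fibred classes on a smaller one. So $U$ is dense.

Fix $\ell\in U$, with $B'$ and $\phi$ as in the definition of $U$. Choose $g_0,g_1,g_2\in B'$ such that the cusp groups $T^{(j)}=g_jTg_j^{-1}$ are distinct. Then (ii) holds as soon as $T_n\leqslant B'$. By ping-pong near the three parabolic fixed points, there is $n_0$ such that the groups $T^{(j)}_{n_0}$ lie in $B'$ and generate their free product. This free product contains $\ZZ^2$, so it is not a virtual fibre. By (H1) it is a retract of a finite index subgroup $B''\leqslant B'$. Abelianising it, we get a homomorphism
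\[
\rho\colon B''\longrightarrow T^{(0)}_{n_0}\oplus T^{(1)}_{n_0}\oplus T^{(2)}_{n_0}
\]
which is the identity on each summand. If $x\in B''\cap T^{(j)}$, then $\rho(x)^{n_0}=x^{n_0}$, and so $\rho(x)=x$.

For $n$ divisible by $n_0$, let $B_n=\rho^{-1}(\bigoplus_jT^{(j)}_n)$. It has finite index in $B$, and $B_n\cap T^{(j)}=T^{(j)}_n$. These three subgroups have different images under $\rho$, so they are not conjugate in $B_n$. This gives (i). Finally, let $\eta$ be $\rho$ followed by the projection to the summand with $j=1$ and by $g_1ag_1^{-1}\mapsto\ell(a)$. By (H2), $\phi+\eta/m$ is fibred for all large $m$.
\end{proof}

\begin{prop}\label{p:nongeom}
Let $M$ be a compact, orientable, irreducible $3$-manifold with empty or toroidal boundary. If $M$ is not geometric, then $\pi_1(M)$ is wild.
\end{prop}

\begin{proof}
After passing to a finite cover, the JSJ decomposition is nontrivial and every piece is hyperbolic or of the form $S^1\times\Sigma$ with $\chi(\Sigma)<0$. Fibres of adjacent Seifert pieces are not parallel. The stabilisers of two adjacent vertices of the Bass--Serre tree generate an amalgam $B^{(1)}*_TB^{(2)}$, and it suffices to show that this amalgam is wild.

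If both pieces are Seifert, the amalgam contains $A(\PP)$, as in \cite{NW}. Indeed, let $b,c\in T$ be the two fibres. Choose $a\in B^{(1)}$ not commuting with $c$, and $d\in B^{(2)}$ not commuting with $b$. Then $\gen{a,b,c}=\gen b\times F(a,c)$ and $\gen{b,c,d}=\gen c\times F(b,d)$, and both groups meet $T$ in $\gen{b,c}$. So they generate $A(\PP)$, and Proposition~\ref{p:p4} applies.

Now suppose that $B^{(1)}$ is hyperbolic. Apply Lemma~\ref{l:piece} to both sides, with the same $\ell\neq0$ and the same $n$. This is possible because two dense open sets meet. Rescale so that $\ell(T_n)=\ZZ$. Choose $N$ such that (iii) holds on the first side for all $m\geqslant N$, and take the graph of Lemma~\ref{l:gears} for this $N$. Subdivide each of its edges by a new junction with offsets $0$. This only subdivides the unfolding, so the resulting bipartite graph $\Delta$ is universal.

Put the group $B^{(1)}_n$ at the old vertices, $B^{(2)}_n$ at the new ones, and $T_n$ on the edges, with $\psi_e=\ell$. To the edges $e$ leaving a vertex, assign distinct elements $g_e$ among the $g_j$ of that side, and set $\iota_e(a)=g_eag_e^{-1}$. At a gear of size $m$, give $g_0$ to the edge of slope $m$ and $g_1$ to the edge of slope $m+1$, and take $\psi_v=m\phi+\eta$. At a junction, take $\psi_v$ to be the map $\phi$ of that side. By (ii) and (iii) this graph of groups realises $\Delta$. So its fundamental group $G$ is wild.

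Map $G$ to $B^{(1)}*_TB^{(2)}$ by the inclusions on the vertex groups and by $e\mapsto g_eg_{\bar e}^{-1}$. This respects the relations. A reduced closed word $c_0e_1c_1\cdots e_lc_l$ with $l>0$ has $l\geqslant2$, and is sent to
\[
(c_0g_{e_1})\,(g_{\bar e_1}^{-1}c_1g_{e_2})\cdots(g_{\bar e_{l-1}}^{-1}c_{l-1}g_{e_l})\,(g_{\bar e_l}^{-1}c_l).
\]
The syllables lie alternately in the two factors. If an interior syllable were in $T$, then (i) would give $e_{t+1}=\bar e_t$ and $c_t\in\iota_{\bar e_t}(T_n)$, contradicting reducedness. So the image is nontrivial, and $G$ embeds in the amalgam.
\end{proof}

We can now complete the proof of the Main Theorem.

\begin{thm}\label{t:3m}
Let $G$ be the fundamental group of a compact $3$-manifold. If $G$ is subgroup separable, then $\MIP(G)$ is solvable. Otherwise $G$ is wild.
\end{thm}

\begin{proof}
Subgroup separability passes to subgroups, finite extensions and free products. Solvability of $\MIP$ passes to finite extensions by Lemma~\ref{l:fi}, and to the free products that occur here by Theorem~\ref{t:rel}. Wildness passes to overgroups. So we may pass to the orientation cover and cut along spheres and discs, and assume that the manifold $M$ is orientable and irreducible with incompressible boundary. If $M$ is geometric, then $G$ is subgroup separable \cite{AFW} and Proposition~\ref{p:geom} applies. Assume that it is not.

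Cut $M$ along a minimal family of tori into Seifert and atoroidal pieces. Call a piece \emph{thick} if it has a boundary component of genus at least two, and \emph{thin} otherwise. Thin pieces are geometric. By Sun's theorem \cite{Sun20} (or by \cite{Ag13,Wis} if the family is empty), $G$ is subgroup separable if and only if every torus of the family has a thick piece on at least one side.

Suppose that some torus has thin pieces on both sides, and let $M'$ be the component of the union of the thin pieces which contains it. This is a $\pi_1$-injective irreducible submanifold with empty or toroidal boundary. It is not geometric: if $M'=M$ this is our assumption, and otherwise it follows from the minimality of the family. By Proposition~\ref{p:nongeom}, $G$ is wild.

Suppose that there is no such torus. By Thurston's theorems, a thick piece has a geometrically finite hyperbolic structure of infinite volume whose cusps are its boundary tori, and all finitely generated subgroups of its group are geometrically finite. So this group is hyperbolic relative to the boundary tori, and its finitely generated subgroups are relatively quasiconvex. Regard the group of a thin piece as hyperbolic relative to itself. Then every edge group is parabolic on both sides, and maximal parabolic on its thick sides.

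We use two results of Bigdely and Wise \cite{BW} on such splittings over parabolic subgroups. By their combination theorem, $G$ is hyperbolic relative to the groups of the thin pieces and of those boundary tori of thick pieces which are not adjacent to a thin piece. By their quasiconvexity criterion, a finitely generated subgroup of $G$ is relatively quasiconvex if its intersections with the vertex stabilisers are relatively quasiconvex in them. These intersections are finitely generated, because the subgroup is finitely generated and the edge groups are $\ZZ^2$. Hence every finitely generated subgroup of $G$ is relatively quasiconvex. The peripheral subgroups have solvable $\MIP$ by Proposition~\ref{p:geom}, and Theorem~\ref{t:rel} solves $\MIP(G)$.
\end{proof}

Combining this with Observation~\ref{o:wild} and the solvability of the membership problem gives the following.

\begin{cor}
For a compact $3$-manifold group, solvability of $\SIP$, of $\CIP$ and of $\MIP$ are all equivalent to subgroup separability. When they fail, deciding whether the intersection of two finitely generated subgroups is finitely generated is $\Sigma_2$-complete. For a knot group, they fail exactly when the knot is a satellite. \qed
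\end{cor}

\begin{exm}
The complement of the figure-eight knot is hyperbolic, so its group has solvable $\MIP$. The group of its double is wild. This group is torsion-free and hyperbolic relative to $\ZZ^2$, so commutation is transitive on its nontrivial elements, and it contains neither $A(\PP)$ nor $F_2\times F_2$. In particular, the hypothesis of relative quasiconvexity cannot be dropped from Theorem~\ref{t:rel}.
\end{exm}

\end{document}
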